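\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\one}{{\bf 1}}
\newcommand{\g}{\mathfrak g}
\begin{document}

\title{A Ward identity criterion for the mass dependence of subtraction schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Momentum subtraction (MOM) violates the differential equation that identifies a mass derivative with a mass insertion. It has been suggested that this is why it violates the canonical Slavnov-Taylor identities. We prove to all loop orders, with no regularity assumed in the masses, that a graph-by-graph scheme preserves the rigid Ward identities of broken symmetries if and only if it satisfies the mass differential equations. For gauge theories with Higgs-generated masses we prove mass independence for a wider class of schemes, provided discrete symmetries are preserved too. This proviso cannot be dropped. Gauge invariance alone enforces the equation for the one-quark-loop part of the QCD vacuum polarization through seven loops, but not at eight. For a common vector boson mass, in the gluon and ghost part, the corresponding orders are six and seven.
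\end{abstract}

\maketitle

Two subtraction schemes differ by finite local counterterms \cite{Hepp}, and the difference affects predictions only when the perturbation series is truncated \cite{Stev}. Nothing in this statement restricts how the counterterms depend on the masses. Yang \cite{Yang} proposed to discriminate between schemes by a differential equation: the derivative of a renormalized amplitude with respect to a mass should be the amplitude with a mass insertion. He showed for the one-loop vacuum polarization that MOM fails this test, and argued from scaling that the failure is responsible for the violation of the canonical Slavnov-Taylor identities. That implication was not proved, and masses generated by symmetry breaking were left aside.

That suitable mass independent subtractions are \emph{sufficient} for the Ward identities is classical. Symmetric counterterms renormalize the broken phase \cite{Sym}, and this is realized by soft subtractions \cite{LWZ} and by minimal subtraction \cite{MIS}. On their \emph{necessity} we know only of results for particular schemes. Zero-momentum subtraction produces anomalous terms in the abelian Higgs model \cite{LWZ}, on-shell conditions deform its rigid Ward identity \cite{KS}, and in QCD one turns to the background gauge to reconcile MOM with the canonical identities \cite{BF}. In causal perturbation theory, regularity in the mass and the insertion rule are imposed as renormalization conditions \cite{causal}. Hopf algebraic criteria for gauge invariant renormalization concern one theory at a time \cite{Hopf}.

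In this report we prove necessity, for arbitrary mass dependence and to all orders. Theorem 1 shows that for graph-by-graph schemes the Ward identities and the differential equations are equivalent. Theorem 2 treats Higgs-generated masses, for schemes that need not act graph by graph. Theorem 3 finds the exact loop order at which gauge invariance alone ceases to imply the equation, for two basic parts of the vacuum polarization.

We begin with the example of Ref.~\cite{Yang}. At Euclidean momentum $p$, a fermion of mass $m$ and charge $g$ gives
\begin{equation}
\Pi=\frac{g^2}{2\pi^2}\int_0^1\!dy\,y(1-y)\ln\frac{m^2+y(1-y)p^2}{\mu^2}+c(m),
\label{Pi}
\end{equation}
where $c(m)$ specifies the scheme. The mass equation says that $c'(m)=0$. In QED every $c(m)$ is compatible with the Ward identity, so the proposed implication is false within a single theory. It has to be read as a statement about a prescription that is applied to all theories. Apply the same subtraction to a $U(2)$ gauge theory in which a Higgs field splits a fermion doublet into masses $m_1,m_2$. The two diagonal gauge fields are related by a gauge rotation, but receive the counterterms $c(m_1)$ and $c(m_2)$. For MOM the symmetry is therefore broken by
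\begin{equation}
c(m_1)-c(m_2)=-\frac{g^2}{\pi^2}\int_{m_2}^{m_1}\!dm\int_0^1\!dy\,\frac{y(1-y)\,m}{m^2+y(1-y)\mu^2},
\label{viol}
\end{equation}
which is the integral of the extra term found in Ref.~\cite{Yang}.

For the general case we work in four-dimensional Euclidean perturbation theory without $\gamma_5$. Any scheme can be described as $\MS$ applied to $S+C$, where $S$ is the action and $C$ is a finite local functional that starts at one loop \cite{Hepp}. Constants in $C$ are ignored. The $\MS$ scheme has counterterms polynomial in the masses and obeys the quantum action principle \cite{MIS}.

Let $S$, expanded about a vacuum $v$, be invariant under $\delta\Phi=T(\Phi+v)$, where $T$ acts on internal indices and preserves the kinetic terms. The canonical rigid Ward identity for the vertex functional is
\begin{equation}
{\cal W}\Gamma\equiv\int T(\Phi+v)\cdot\frac{\delta\Gamma}{\delta\Phi}=0 .
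\label{W}
\end{equation}
By the action principle, ${\cal W}\Gamma$ is the insertion of ${\cal W}C$, and its lowest nonvanishing loop order is that of ${\cal W}C$ itself. Hence Eq.~(\ref{W}) holds if and only if $C$ is invariant. Gauge theories are taken in the Landau gauge, and their canonical identities are understood to include Eq.~(\ref{W}) for constant gauge transformations. In the abelian case this is the integrated Ward-Takahashi identity. If massless lines make a zero-momentum leg singular, all identities are to be read as identities for the counterterms.

A \emph{graph} $G$ will mean a one-particle irreducible (1PI) graph with at least one loop and one leg. The types of its lines and legs and its polynomial vertex factors are specified, but couplings and internal symmetry factors are stripped off. A line $e$ has the propagator $(K+x_e)^{-1}$, where $K$ is the kinetic operator, $x_e$ is the mass for Dirac lines, and $x_e$ is the squared mass otherwise. The superficial degree of divergence is $d(G)$.

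A scheme is \emph{graphwise} if $C$ is the usual sum over graphs and mass eigenstates, with each integral replaced by a polynomial $c_G$ in the external momenta. This polynomial has degree at most $d(G)$, vanishes if $d(G)<0$, is linear in the vertex factors, and does not depend on the labelling of $G$. Its coefficients are \emph{arbitrary} functions of the masses of the lines and legs. Subtraction of each divergent subgraph at zero, Euclidean or on-shell momenta is of this kind. The renormalized integral is
\begin{equation}
R_G=\sum_{\{\gamma\}}R^{\MS}_{G/\{\gamma\}} ,
\label{forest}
\end{equation}
where the sum is over sets of disjoint 1PI subgraphs, each shrunk to a vertex $c_\gamma$. The term $\gamma=G$ is $c_G$.

Let $G_e$ be $G$ with an extra scalar leg attached to the middle of the line $e$. Let $G^r$ be $G$ with such a leg attached to the vertex $r$. The new leg couples without derivatives and is always taken at zero momentum. The differential equations are
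\begin{equation}
\frac{\partial R_G}{\partial x_e}=-R_{G_e},\qquad R_{G^r}=R_G,\qquad
\frac{\partial R_G}{\partial x_{\rm leg}}=0 .
\label{DE}
\end{equation}
The first is the equation of Ref.~\cite{Yang}, written line by line. The second is its counterpart for an expectation value entering a vertex. The third says that a mass carried by no line does not enter.

The $\MS$ integrals satisfy Eqs.~(\ref{DE}), because the regularized integrals do and taking pole parts commutes with differentiation. The 1PI subgraphs of $G$, $G_e$ and $G^r$ correspond one to one. The Leibniz rule in Eq.~(\ref{forest}) and induction on the loop number then show that the $R_G$ satisfy Eqs.~(\ref{DE}) if and only if the $c_G$ do.

\medskip
\noindent{\bf Theorem 1.} {\it For a graphwise scheme the following are equivalent.

(i) Eq.~(\ref{W}) holds for every continuous internal symmetry of every polynomial action in which the multiplets with expectation values have no derivative couplings.

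(ii) Eq.~(\ref{W}) holds for those actions in (i) that have an $SO(2)$ symmetry broken by one scalar doublet.

(iii) Eqs.~(\ref{DE}) hold for every graph.

\noindent Statement (iii) also follows if the $SO(2)$ in (ii) is gauged and the Ward-Takahashi identity is imposed. When (iii) holds, $c_G$ is a polynomial of dimension at most $d(G)$ in the momenta and masses together.}
\medskip

Clearly (i) implies (ii). To derive (iii), we build a model whose Ward identity isolates a single graph.

Suppose first that $G$ has at least two legs. Choose two of them and a line $e$. There is a path $P$ from one chosen leg to the other that contains $e$ and repeats no line. Indeed, join the two legs at an auxiliary point. The resulting graph has no bridge, so Menger's theorem gives two line-disjoint paths from this point to the midpoint of $e$.

Introduce a separate field for each line and leg of $G$, with its prescribed type and mass. For each vertex $r$ introduce the corresponding interaction with its own coupling $\lambda_r$, adding the conjugate term if it is complex. Replace the fields along $P$, including the two end legs $\chi,\chi'$, by $SO(2)$ doublets. Contract the indices of consecutive doublets at the vertex where they meet. Add a scalar doublet $\sigma$ with potential $\mu^2\epsilon^2(\sigma^2-\epsilon^{-2})^2/8$ and vacuum $(1/\epsilon,0)$. Finally, give the doublet on $e$ the mass matrix
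\begin{equation}
\frac{x_1+x_2}{2}+\frac{x_1-x_2}{2}\,\epsilon
\begin{pmatrix}\sigma_1&\sigma_2\\ \sigma_2&-\sigma_1\end{pmatrix}.
\label{X}
\end{equation}
The action is invariant under $\delta\varphi=(-\varphi_2,\varphi_1)$ for the doublets on $P$, together with $\delta\sigma=2(-\sigma_2,\sigma_1)$.

After the shift of $\sigma$ no mass depends on $\epsilon$, and every vertex containing $\sigma$ carries a positive power of $\epsilon$. So $C$ can be expanded in $\epsilon$ and the $\lambda_r$ without any assumption on its mass dependence. Select the terms proportional to $\prod_r\lambda_r$ that contain each leg field once and no line field. Each line field occurs exactly twice in these vertices, so the contractions are forced. Only $G$ contributes at order $\epsilon^0$, and only $G_e$ at order $\epsilon$. Suppressing the other legs and an overall factor, these terms are
\begin{align}
&c_G(x_1)\chi_1\chi_1'+c_G(x_2)\chi_2\chi_2'\nonumber\\
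&\quad-\frac{x_1-x_2}{2}\,\epsilon\sigma_2
\left[c_{G_e}(x_1,x_2)\chi_1\chi_2'+c_{G_e}(x_2,x_1)\chi_2\chi_1'\right]+\cdots .
\end{align}
The arguments are the masses on $e$ or on its two halves. The omitted terms have a variation of order $\epsilon$. Since $\delta\sigma_2=2/\epsilon+O(1)$, the coefficient of $\epsilon^0\chi_1\chi_2'$ in ${\cal W}C=0$ gives
\begin{equation}
c_G(x_1)-c_G(x_2)=-(x_1-x_2)\,c_{G_e}(x_1,x_2).
\label{diff}
\end{equation}

Next put the matrix (\ref{X}) on the leg $\chi$ instead of on $e$. An insertion on a leg is not 1PI, so the right side of Eq.~(\ref{diff}) is absent. Thus $c_G$ is independent of the leg masses.

Now let $G$ be any graph. Make the same construction for $G^r$, with $P$ running from an old leg $\chi$ to the new one. Omit the splitting (\ref{X}), give $\sigma$ charge one, and use $\epsilon\sigma$ as the field of the new leg. The selected terms are $c_G\chi_1+\epsilon c_{G^r}\sigma_2\chi_2+\cdots$, and invariance gives $c_{G^r}=c_G$.

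For graphs with at least two legs we use induction on $d(G)$, starting from $c_G=0$ for $d(G)<0$. Since $d(G_e)<d(G)$, each $c_{G_e}$ is a polynomial in the masses. Applying Eq.~(\ref{diff}) to one line after another shows that $c_G$ is a polynomial too. The limit $x_2\to x_1$ then gives the first of Eqs.~(\ref{DE}). For a graph with one leg, $c_G=c_{G^r}$ is independent of the leg mass, and
\[
\partial c_G/\partial x_e=-c_{(G^r)_e}=-c_{G_e}.
\]
This proves (iii).

If the $SO(2)$ is gauged, take the gauge coupling to be $\epsilon\mu$. The vector mass is then independent of $\epsilon$, and every new vertex carries a power of $\epsilon$. The selected terms are unchanged, so the same proof applies.

Conversely, assume (iii). Let $G_n$ have $n_e$ extra zero-momentum legs on each line $e$. A derivative acts on every segment of a subdivided line, so Taylor's formula reads
\begin{equation}
c_G(x)=\sum_n\prod_e(-x_e)^{n_e}\,c_{G_n}(0).
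\label{Taylor}
\end{equation}
Only terms with $d(G_n)\ge0$ survive, which gives the stated dimension.

Write $S=\frac12\Phi K\Phi+V$, with the masses included in $V$. By Eq.~(\ref{Taylor}), $C$ is a sum over graphs with massless lines and with all the vertices of $V$, including the two-valent ones. By the second of Eqs.~(\ref{DE}), the polynomial assigned to such a graph is unchanged when a zero-momentum scalar leg is erased from a vertex. Replacing legs by $v$ therefore has the same effect as shifting the vertices:
\[
C[V(\,\cdot+v)](\Phi)=C[V](\Phi+v).
\]
This is the mechanism of the dummy field method \cite{dummy}. In $C[V]$ internal indices are contracted only with the invariant metric, so $C[V]$ has every linear symmetry of $S$. This proves (i) and completes the proof.

Since $c_G$ contains no group factors, the conclusion applies to every integral of QCD or of a Higgs theory. For a graph with vector lines, however, the test models contain vector matter fields. We therefore ask what follows from genuine gauge theories alone.

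Let $\cal R$ be the class of renormalizable theories of scalars, Dirac fermions and gauge fields of a compact group, expanded about a local minimum $v$ of the potential. We allow any rule $C[S,v]$ with the following two properties, both of which graphwise schemes have.

(P) For fixed fields and a fixed quadratic part of the expanded action, each loop order of $C$ is a polynomial in the cubic and quartic couplings. In each monomial, the fields, derivatives and dimensionful couplings have total dimension at most four.

(A) For two theories that do not interact with each other, $C$ is the sum of their counterterms.

The dependence on the quadratic part, and so on all the masses, is again arbitrary.

\medskip
\noindent{\bf Theorem 2.} {\it Suppose that (P) and (A) hold, and that throughout $\cal R$ the functional $C$ has all the internal symmetries of $S$, discrete ones included. Then $C$, written in the unshifted fields, is independent of $v$. At each loop order it is a polynomial in the parameters of $S$, of total dimension at most four in the fields, derivatives and dimensionful parameters.}
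\medskip

The idea is to join $S$ to a theory with fixed masses through a second minimum. Let $V(\phi)$ be the scalar potential. Its linear and quadratic parts about the origin, $V_1$ and $V_2$, are separately gauge invariant. Add a real singlet $\sigma$ and put $u=\epsilon\sigma$. Replace the invariant fermion mass matrix $m$ by $m+u(\mu-m)$, and replace the potential by
\begin{align}
V_\epsilon={}&V-(3u^2-2u^3)V_1+u^2\left(\tfrac12\mu^2\phi^2-V_2\right)\nonumber\\
&+\tfrac12\mu^2\sigma^2(1-u)^2-\kappa\left(u^2-\tfrac43u^3+\tfrac12u^4\right),
\end{align}
where $\kappa=\frac12\mu^2v^2-V_2(v)-3V_1(v)$. The resulting theory $S_\epsilon$ is renormalizable and has two local minima of interest.

The first is $(\phi,u)=(v,0)$. Near it,
\[
V_\epsilon-V=\sigma^2\left[\tfrac12\mu^2+O(\phi-v)+O(\sigma)\right].
\]
The quadratic part is that of $S$ plus a free field of mass $\mu$, and every new coupling carries a positive power of $\epsilon$. By (P), the counterterm $C_1$ at this minimum is a polynomial in $\epsilon$. By (A), its value at $\epsilon=0$ and $\sigma=0$ is $C[S,v]$.

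The second is $(\phi,u)=(0,1)$. The coefficient of $V_1$ in $V_\epsilon$ is $(1-u)^2(1+2u)$, and that of $V_2$ is $1-u^2$. The polynomial multiplying $\kappa$ has derivative $2u(1-u)^2$. None of these terms contributes to the gradient or the Hessian. At this minimum all scalars and fermions have mass $\mu$ and all gauge fields are massless, whatever the parameters of $S$. By (P), its counterterm $C_2$ is a polynomial in $\sigma-1/\epsilon$, the other unshifted fields, $\epsilon$, $\kappa$ and the parameters of $S$. Assign dimension $-1$ to $\epsilon$, dimension $1$ to $\mu$ and dimension $4$ to $\kappa$. Every coupling then has its canonical dimension, so every monomial of $C_2$ has dimension at most four.

Take two noninteracting copies of $S_\epsilon$, one in each minimum. The action is invariant under exchange of the copies. By (A) the counterterm is $C_1(\Phi)+C_2(\Phi')$, and its invariance forces $C_1=C_2$ up to a constant, as functionals of the unshifted fields.

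Set $\sigma=0$ in this identity. Both sides are Laurent polynomials in $\epsilon$. The coefficient of $\epsilon^0$ on the left is $C[S,v]$. On the right it is a polynomial of dimension at most four, in which $v$ enters only through $\kappa$. As $\kappa$ has dimension four, it can occur only in the constant term. This proves Theorem 2. The use of direct sums and symmetry to force regularity has an analogue in noncommutative function theory \cite{KV}.

In such a scheme the operator $\partial(S+C)/\partial m$ inserted by a mass derivative has dimension at most three. No extra term like $c'(m)F_{\mu\nu}^2$ occurs at any order, and Higgs-generated masses enter only through the shift of the scalar field.

The proof used a broken exchange symmetry, about which the Slavnov-Taylor identities say nothing. To see what they imply alone, we return to the vacuum polarization. Let $Z^{ab}$ be the coefficient of $p^2\delta_{\mu\nu}$ in the two-gluon term of $C$. It generalizes $c(m)$, and the mass equation requires it to be independent of the masses.

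\medskip
\noindent{\bf Theorem 3.} {\it Consider graphwise schemes whose $c_G$ are differentiable in the line masses and independent of the leg masses, and which preserve the canonical identities of the connected gauge group throughout $\cal R$.

(a) For any simple group whose vector bosons have a common mass, the contribution to $Z$ of the gluon and ghost graphs is independent of that mass through six loops.

(b) In $SU(N)$ QCD, the contribution to $Z$ of the graphs with one quark loop is independent of the quark mass through seven loops.

(c) Both bounds are sharp. There are such schemes, preserving all other continuous internal symmetries as well, for which (a) fails at seven loops and (b) fails at eight, for every $SU(N)$ with $N\ge3$.}
\medskip

We need two known facts about colour factors. Absorb the gauge couplings into the structure constants. On symmetric matrices define
\[
\Psi(Y)^{ab}=f^{acd}f^{bc'd}\,Y^{cc'}.
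\]
For a simple Lie algebra of dimension $D$, write $\Psi(\one)=2t\,\one$.

The first fact is Vogel's universality \cite{Vogel,MSV}. The eigenvalues of $\Psi$ on traceless symmetric matrices lie among three nonzero numbers $\alpha,\beta,\gamma$, which satisfy
\[
\alpha+\beta+\gamma=t,\qquad \alpha\beta\gamma\,D=(\alpha-2t)(\beta-2t)(\gamma-2t).
\]
Up to normalization they are $(-2,2,N)$ for $SU(N)$ and $(-2,4,N-4)$ for $SO(N)$. With $s_2=\alpha\beta+\beta\gamma+\gamma\alpha$ and $s_3=\alpha\beta\gamma$, it follows that
\begin{equation}
(\Psi^3-t\Psi^2+s_2\Psi-s_3)\,Y=-s_3\,(\tr Y)\,\one .
\label{cubic}
\end{equation}

The second fact concerns connected diagrams with two legs and $2L$ structure constants. Modulo antisymmetry and the Jacobi identity, they span spaces of dimension $1,1,1,2,2,3$ for $L=1,\dots,6$. These are the ranks of ${\cal B}_{L+1,2}$ tabulated in Ref.~\cite{Kn}; see also Ref.~\cite{BN}.

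We obtain explicit bases from ladders, as in Refs.~\cite{Vogel,MSV}. Let $y_n={\rm Tr}\,\Psi^n/D$, with the trace taken over symmetric matrices. It is the average of a closed ladder and a twisted closed ladder with $n$ rungs, each cut at one line. Directly, $y_0=(D+1)/2$, $y_1=-t$ and $y_2=3t^2$. Equation (\ref{cubic}) gives $s_3(D-1)=-4t^3-2ts_2$ and
\[
y_{n+3}=ty_{n+2}-s_2y_{n+1}+s_3\left[y_n-(2t)^n\right].
\]
In terms of $\omega=(t+\alpha)(t+\beta)(t+\gamma)=2t^3+ts_2+s_3$ we find
\begin{align}
y_3&=t^3, & y_4&=7t^4-3t\omega,\nonumber\\
y_5&=9t^5-4t^2\omega, & y_6&=23t^6-11t^3\omega+3t\omega s_2 .
\label{y}
\end{align}
A triangle inserted at a vertex multiplies a diagram by $t$. Thus $t^L$, $t^{L-3}\omega$ (for $L\ge4$) and $t\omega s_2$ (for $L=6$) are values of combinations of two-leg diagrams. They are linearly independent already for $SO(N)$, as the next proof shows. By the second fact they span all such values for $L\le6$.

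\medskip
\noindent{\bf Lemma.} {\it Let $\cal O$ be a group independent combination of connected four-leg diagrams with $2L$ structure constants, acting on symmetric matrices. Suppose that ${\cal O}(Y)$ is a multiple of $\one$ for all $Y$ and all $SO(N)$ with $N\ge5$. If $L\le6$, then ${\cal O}(\one)=0$ for every simple Lie algebra.}
\medskip

For $SO(N)$, the completeness relation reduces $\cal O$ to three traces of four vector generators and three products of Kronecker symbols. The coefficients are polynomials in $N$, and the six tensors are independent for large $N$. The hypothesis and covariance therefore give ${\cal O}(Y)=\rho(N)(\tr Y)\one$ with $\rho$ a polynomial, and this formula remains valid at $N=4$.

A connected diagram cannot link the two simple ideals of $\mathfrak{so}(4)$, so $\rho(4)=0$. Hence the polynomial $\rho(N)N(N-1)/2$, which is the value of ${\cal O}(\one)$, vanishes at $N=0,1,4$. On the other hand, for every simple algebra this value is
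\[
A_1t^L+A_2\,t^{L-3}\omega+A_3\,t^{L-5}\omega s_2 ,
\]
with universal $A_i$, where $A_2=0$ for $L<4$ and $A_3=0$ for $L<6$. For $SO(N)$,
\[
t=N-2,\qquad s_2=2N-16,\qquad \omega=2(N+2)(N-3)(N-4).
\]
The zeros at $N=4,0,1$ give in turn $A_1=0$, $A_2=4A_3$ and $A_2=14A_3$. All $A_i$ vanish, which proves the Lemma.

We now prove (a). The dimension-four part of $C$ must be invariant under the linear action of the gauge group. So $Z^{ab}$ is an invariant tensor in every vacuum.

Take $D$ adjoint scalars without a potential, with expectation values $v_j$. The vector mass matrix is $M^2=\Psi(\sum_jv_jv_j^T)$. Since $\Psi$ is invertible, we can arrange $M^2=x\one+\tau Y$ for any $x>0$, any symmetric $Y$ and small $\tau$.

Vertices proportional to $v_j$ lower the degree of a two-gluon graph below two. The scalars therefore contribute to $Z$ only through closed massless loops. Add copies of the scalars without expectation values. Then $Z$ is a polynomial in the total number of copies, and each coefficient must be invariant. The constant term is the gluon and ghost part.

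The mass eigenvectors are those of $Y$. The $\tau$ derivative of this part at $\tau=0$ is therefore ${\cal O}(Y)$, where $\cal O$ sums the colour factors of the $L$-loop graphs cut at a gluon line $e$, weighted with $\partial c_G/\partial x_e$. The cut graphs are connected because $G$ is 1PI, and the weights do not depend on the group. The Lemma gives ${\cal O}(\one)=0$ for $L\le6$. This is the derivative with respect to $x$, so (a) follows.

For (b), take $n_f$ quarks of mass $m$ in any representation of a semisimple algebra $\g$. Couple them with strength $y$ to a hermitian matrix scalar that has no potential and has expectation value $\tau Y$. The quark mass matrix is $m+y\tau Y$, while $M^2=O(\tau^2)$. Remove the scalar loops as before, and keep the term of $Z$ linear in $\tau$, $y$ and $n_f$.

This term is $\tr(YU^{ab})$. Here $U^{ab}$ is the polynomial in the generators obtained by opening the quark loop of the QCD graphs at a line $e$, with weight $\partial c_G/\partial x_e$. The mass derivative we want is $\tr U^{ab}$. Since $Y$ and the representation are arbitrary, $U^{ab}$ is an invariant tensor in $a,b$ with values in the enveloping algebra.

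Use the commutation relations to symmetrize the products of generators, as in Ref.~\cite{BN}. Then replace the generators by a commuting variable $h\in\g$. By the Poincar\'e-Birkhoff-Witt theorem no information is lost. The result $U^{ab}(h)$ is a group independent sum of diagrams. In each diagram the structure constants and $h$-legs number $2L$ together, and every connected component has an $h$-leg.

We first reduce to one component. Write $U^{ab}=\sum_jX_j^{ab}w_j$, where the $w_j$ are products of components that contain neither $a$ nor $b$. Choose the $w_j$ homogeneous and linearly independent as functions of $(\g,h)$. Evaluate $U^{ab}$ at $h+h'\in\g\oplus\g'$, with $a,b$ in $\g$. The terms of highest degree in $h'$ are $\sum X_j(h)w_j(h')$, summed over the $w_j$ of highest degree. Those $X_j$ are therefore invariant in $a,b$. Removing them and repeating the argument, we find that all $X_j$ are invariant.

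Next evaluate $X_j$ at $h\oplus h\in\g\oplus\g$, with $a$ and $b$ in different summands. An invariant tensor vanishes there. Hence the part of $X_j$ in which $a$ and $b$ lie in different components is zero.

It remains to treat an invariant combination $X$ of connected diagrams with $n\ge1$ $h$-legs and $\ell$ loops. Such a diagram has $n+2\ell$ structure constants, so $n+\ell\le L\le7$. On a simple algebra $X^{ab}=z(h)\delta^{ab}$. We show that $z=0$ for $SU(N)$.

Extend $X$ to $U(N)$ and contract it with matrices $\xi,\eta$. The centre decouples, so the result is
\[
z(h)\left[\tr\xi\eta-N^{-1}\tr\xi\;\tr\eta\right],
\]
and $z$ is unchanged when a multiple of $\one$ is added to $h$. The double-line expansion expresses the same quantity through products of at most $\ell+1$ traces, where $N=\tr\one$ counts as a trace. Comparing the two forms for large $N$ gives $z=Nz'$, where $z'$ is a combination of products of at most $\ell-1$ traces. This formula then holds for all $N$.

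A single trace $\tr h^n$ is not shift invariant, so $z=0$ unless $\ell\ge3$. This leaves $n\le4$. Odd $n$ is excluded by the automorphism $h\to-h^T$. For $n=2$ we have $X={\cal O}(hh^T)$ with at most twelve structure constants, and the Lemma gives $z=0$.

For $n=4$ we must have $\ell=3$. The only shift invariant quartic with at most two traces is a multiple of
\[
N\tr h^4-4\,\tr h\;\tr h^3+3(\tr h^2)^2=\tfrac12\sum_{i,j}(h_i-h_j)^4,
\]
where the $h_i$ are the eigenvalues. This function is nonnegative, nonzero and vanishes at $h=0$, so it is not harmonic. But the Laplacian of $X$ in $h$ is an invariant combination with $n=2$ and $\ell=4$. By the previous case $\nabla^2z=0$, and so $z=0$. This proves (b).

To prove (c), multiply Eq.~(\ref{cubic}) by $\omega\Psi$:
\begin{equation}
(\omega\Psi^4-t\omega\Psi^3+\omega s_2\Psi^2-\omega s_3\Psi)\,Y=-2t\omega s_3\,(\tr Y)\,\one .
\label{seven}
\end{equation}
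We claim that the left side is a group independent combination of colour factors of 1PI seven-loop graphs. The factor $\Psi^k(Y)$ belongs to the $k$-loop rainbow self-energy with $Y$ on the innermost line.

The coefficients are produced by Vogel's vertex insertions \cite{Vogel}. Remove one vertex from the closed ladders in ${\rm Tr}\,\Psi^n$ and antisymmetrize the three legs. The only invariant three-form of a simple algebra is $f^{abc}$, and contraction with it shows that the result is $(y_n/2t)f^{abc}$. For $n=4,6$ these diagrams have no bridge, so inserting them keeps a graph 1PI. By Eq.~(\ref{y}), they and the triangle generate $t$, $\omega$ and $\omega s_2$. They therefore also generate $\omega s_3=\omega^2-2t^3\omega-t\omega s_2$, which proves the claim.

For a general compact group, the left side of Eq.~(\ref{seven}) acts within each simple ideal separately and vanishes on the abelian part. This holds because every diagram remains connected when the line carrying $Y$ is cut.

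Let $\theta$ be any differentiable function. To each of these graphs assign the counterterm $\theta(x_e)(p^2\delta_{\mu\nu}-p_\mu p_\nu)$, where $e$ is the line carrying $Y$. Average over the automorphisms of the graph, and weight it so as to reproduce the left side of Eq.~(\ref{seven}). The sum over mass eigenstates sets $Y=\theta(M^2)$. On the $i$th simple ideal the result is the number
\begin{equation}
z_i=-2\,(t\omega s_3)_i\;{\rm tr}_i\,\theta(M^2).
\label{zi}
\end{equation}

We also need the colour factors $z_if^{abc}$ and $z_if^{abe}f^{ecd}$. Attach a vertex to one or both legs of the self-energy diagrams. The Jacobi identity moves each attached leg onto the two adjacent internal lines. This expresses both factors through 1PI seven-loop graphs with a marked line. Assign to them $\theta(x_e)$ times the Lorentz structures of the three- and four-gluon vertices, and set all other $c_G$ to zero. In every theory of $\cal R$ and every vacuum, the resulting graphwise scheme has
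\[
C=\tfrac14\sum_i z_i\int (F^{(i)}_{\mu\nu})^2 .
\]

The action $S+C$ is invariant under the classical BRST transformations, so $\MS$ preserves its Slavnov-Taylor identities to all orders. A continuous symmetry cannot permute the simple ideals, so all other continuous symmetries are preserved as well. Yet for $SU(N)$ the prefactor in Eq.~(\ref{zi}) is proportional to $g^{14}N^3(N^2-4)$, and $\theta$ is arbitrary. Hence (a) fails at seven loops.

For quark masses, insert a quark loop in the marked line and place $\theta$ on a quark line instead. Then $Y^{ab}=\tr[\theta(m)\{T^a,T^b\}]$ and the graphs have eight loops. The same argument applies, and in QCD it gives $z\propto g^{16}N^3(N^2-4)(N^2-1)\sum_q\theta(m_q)$. This completes the proof of Theorem 3.

These results also bear on decoupling. Reference \cite{Yang} noted that in MOM the Callan-Symanzik and renormalization group beta functions differ by a mass derivative of the renormalization constants. In the schemes of Theorems 1 and 2 this derivative vanishes at every order. The price is that a heavy fermion leaves the term $(g^2/12\pi^2)\ln m^2$ in Eq.~(\ref{Pi}). Manifest decoupling would require $c(m)$ to cancel this logarithm, and the violation $c(m_1)-c(m_2)$ would then grow like $\ln(m_1/m_2)$. Thus no scheme of either class combines the symmetries required in those theorems with manifest decoupling.

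Some limits of these statements should be noted. They concern prescriptions defined for a whole class of theories. They do not exclude mass dependent renormalization constants adjusted to the identities of one given theory, as in Refs.~\cite{KS,BF}. The converse part of Theorem 1 gives the rigid identities; local identities impose further conditions on the constants $c_G(0)$. Theorem 3 is sharp for the two contributions it names. We have not determined whether mass dependence can appear earlier in other vertices, for unequal vector masses, or in graphs with several quark loops.

In summary, the mass differential equations need not be postulated. For graph-by-graph schemes they are equivalent, to all orders, to the rigid Ward identities of broken symmetries. In gauge theories, preserving all internal symmetries forces mass independence, including for Higgs-generated masses. The identities of the connected gauge group alone enforce it through six and seven loops in the gluonic and one-quark-loop parts of the vacuum polarization, and a universal colour identity lets it fail one loop later.

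\end{document}
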